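\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\IH}{\mathbb H}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IW}{\mathbb W}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
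\newcommand{\eps}{\varepsilon}
\newcommand{\data}{\bs X,\bs Z}

\title{Adaptive Bayesian Operator Learning: Minimax Contraction and a Bernstein--von Mises Theorem for Radial Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian learning of a holomorphic operator between Hilbert spaces from $n$ random inputs and outputs observed in white noise. The prior is a Gaussian process with a radial kernel, for instance the squared-exponential kernel with a logarithmic bandwidth, and has a hyperprior on the output regularity. It uses neither the input distribution, nor a basis of the input space, nor the smoothness of the operator. We prove that the posterior contracts at the rate $n^{-m/(2m+1)+o(1)}$ with $m=\min\{\alpha,t\}$, where $\alpha$ is the rate at which the inputs can be approximated by linear subspaces and $t$ is the regularity of the outputs. The exponent is minimax optimal. The inputs may be Gaussian or have arbitrarily dependent bounded coordinates. For $m>1/2$ we prove a nonparametric Bernstein--von Mises theorem, which gives credible sets with exact asymptotic coverage. Mat\'ern priors, in contrast, contract at best logarithmically. We apply the results to affine and log-normal Darcy flow.
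\end{abstract}

\tableofcontents

\section{Introduction}
Operator learning infers a map $g_0:\X\to\Y$ between function spaces from examples, often to obtain a fast surrogate for a PDE solver. Finite smoothness of $g_0$ does not yield algebraic learning rates \cite{KLM}, whereas holomorphy does \cite{RWZ}. Gaussian process methods are attractive for this task. They have a closed form, they come with error bars, and with standard radial kernels they compete with neural operators in benchmarks \cite{BDHO}.

Reinhardt and Zech \cite{RZ} developed a Bayesian framework for nonlinear operators and proved algebraic rates for the posterior mean. Their prior is a series in a basis that is orthonormal for the input distribution. To obtain their best rate, this basis has to be ordered using the coefficients of $g_0$ itself. They leave the asymptotics of the posterior distribution open. This raises three questions.
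\begin{enumerate}[label=(\roman*)]
\item Does the posterior contract around $g_0$ at the minimax rate?
\item Can it do so under a prior that knows neither the input distribution, nor the important input directions, nor the smoothness of $g_0$?
\item Are its credible sets valid confidence sets?
\end{enumerate}
We answer all three affirmatively for holomorphic operators.

\subsection{Outline and Contributions}
Let $Z_i=g_0(X_i)+E_i$, $i=1,\dots,n$, with $X_i\sim\mu$ i.i.d.\ and white noise $E_i$. Given an orthonormal basis (ONB) $(\eta_k)$ of $\Y$, consider the prior
\[
G=\sum_{k\in\IN}k^{-\tau-1/2}G_k\eta_k,\qquad \operatorname{Cov}(G_k(x),G_k(x'))=e^{-a_n\|x-x'\|^2},\qquad a_n=\lceil\log n\log\log n\rceil .
\]
Here the $G_k$ are independent centered Gaussian processes, and $\tau$ has a discrete hyperprior with dense support. A kernel that does not depend on $n$ can be used instead, see Example \ref{ex:kernels}.

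\begin{theorem}[Informal]
Suppose that the inputs are within distance $O(N^{-\alpha})$ of some $N$-dimensional subspace for every $N$, and that $g_0$ is holomorphic near $\supp\mu$ with output regularity $t$. Put $m=\min\{\alpha,t\}$.
\begin{enumerate}[label=(\roman*)]
\item The posterior contracts in $L^2(\mu)$ at the rate $n^{-m/(2m+1)+\eps}$ for every $\eps>0$. No estimator achieves a better exponent over this model.
\item If $m>1/2$ and the hyperprior is dense in a bounded interval containing $t$, the centered posterior, scaled by $\sqrt n$, converges to white noise on $L^2(\mu)$, uniformly over holomorphic test operators. The corresponding credible sets have exact asymptotic coverage.
\item For fixed $\tau<m$, credible balls in $L^2(\mu)$ have radius at most $n^{-\tau/(2\tau+1)+\eps}$ and coverage tending to one.
\end{enumerate}
\end{theorem}

The parameter $\alpha$ is never estimated. A radial kernel inherits the anisotropy of the inputs, and the resulting prior happens to match holomorphy. This is the content of Theorem \ref{th:approx}. On the bulk of $\mu$, a holomorphic map is within $N^{-\alpha}$ of a function with squared Cameron--Martin norm $N$, and the prior is within $N^{-\alpha}$ of a process of rank $N$, both up to factors $n^{o(1)}$. No independence or density assumption on $\mu$ is needed.

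Section \ref{sec:problem} sets up the model. Section \ref{sec:main} contains the contraction theorem (Theorem \ref{th:contraction}), the Bernstein--von Mises theorem (Theorem \ref{th:bvm}), the result on credible balls (Theorem \ref{th:balls}) and lower bounds. Section \ref{sec:appl} gives applications. All proofs are in the appendices.

\subsection{Existing Results}
\paragraph*{Statistical Learning of Holomorphic Operators}
Approximation rates were obtained in \cite{HSZ}, and for Gaussian inputs in \cite{MMSZ}. For inputs with coordinates $|x_j|\lesssim j^{-s}$, $s>1$, Reinhardt, Wang and Zech \cite{RWZ} show that empirical risk minimizers over neural networks have error $n^{-m/(2m+1)+\eps}$. Their exponent is $m=\min\{s-1/2,t\}$ for the uniform product measure, and $m=\min\{s-1,t\}$ for a general measure. Hoang, Wang and Zech \cite{HWZ} prove matching lower bounds for the product measure over a larger class of operators than ours. These estimators use the input basis and the smoothness parameters. We reach $m=\min\{s-1/2,t\}$ for every measure on such inputs, and for Gaussian inputs, without this information.

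\paragraph*{Bayesian Learning}
For linear operators, posterior contraction is known \cite{dHKNS}, also adaptively \cite{CLS}. For nonlinear operators the closest work is \cite{RZ}. We know of no earlier algebraic contraction rate or Bernstein--von Mises theorem for a nonparametric class of nonlinear operators. In finite dimensions, rescaled squared-exponential priors adapt to smoothness \cite{vdVvZ} and to the dimension of a manifold carrying the data \cite{YD}. We use discrete hyperpriors as in \cite{BG}, together with Walker's square-root argument \cite{Wal}. The formulation of the Bernstein--von Mises theorem in a weak topology is due to Castillo and Nickl \cite{CN}; see \cite{Ray} for adaptive priors. Coverage through undersmoothing follows the idea of \cite{KvdVvZ}.

\paragraph*{Gaussian Process Regression and Kernel Methods}
The theory of kernel ridge regression \cite{CDV} assumes bounds on the approximation error and on the effective dimension. We derive both from holomorphy. Dimension-independent rates for Gaussian kernels were proved in \cite{FHW} for targets in the reproducing kernel Hilbert space (RKHS), which our targets generally do not belong to. Alberti et al.\ \cite{AHRS} study Szeg\H o kernels for analytic maps of finitely many parameters. Our proof uses the series description of the Gaussian RKHS \cite{SHS}. It also groups Taylor terms by dyadic blocks, an idea that Li and Zhang \cite{LZ} used for Kolmogorov widths.

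\subsection{Notation}
We write $\lesssim$ for inequality up to a constant and $\simeq$ for the two-sided version. We write $A_n\lessapprox B_n$ if for every $\eps>0$ one has $A_n\le n^\eps B_n$ for all $n\ge n_0(\eps)$. Constants and $n_0$ may depend on the prior and on the parameters $\alpha,R,\delta,M,t$ below, but not on $g_0$. We set
\[
D_u:=n^{1/(2u+1)},\qquad\text{so that}\qquad D_u/n=D_u^{-2u}.
\]
The norm and inner product of $L^2(\mu)=L^2(\X,\mu;\Y)$ carry the subscript $\mu$, and their empirical versions the subscript $n$. For a map $g$ we put $\bs g=(g(X_i))_{i\le n}\in\Y^n$, so $\|\bs g\|^2=n\|g\|_n^2$. The Loewner order is $\preceq$, normal laws are $\mathsf N(\cdot,\cdot)$, and multi-indices $\nu$ have finite support.

\section{Problem Formulation}\label{sec:problem}
Let $\X$ and $\Y$ be real, separable, infinite-dimensional Hilbert spaces. Fix an ONB $(\eta_k)$ of $\Y$ and put $\|y\|_{\Y^t}^2=\sum_kk^{2t}|\langle y,\eta_k\rangle|^2$.

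\subsection{Measurement Model}
As in \cite{RZ}, we observe $X_i\overset{\rm iid}\sim\mu$ and $Z_i=g_0(X_i)+E_i$. This means that we observe
\[
Z_{ik}=\langle g_0(X_i),\eta_k\rangle+E_{ik},\qquad i\le n,\quad k\in\IN,
\]
with independent standard normal $E_{ik}$, independent of the design $\bs X$. Write $\bs Z_k=(Z_{ik})_{i\le n}$ and $\langle\bs E,\bs g\rangle=\sum_{i,k}E_{ik}\langle g(X_i),\eta_k\rangle$.

\begin{assumption}[Design]\label{ass:design}
There are $\alpha,R>0$ and an ONB $(\phi_j)$ of $\X$ such that, with $x_j=\langle x,\phi_j\rangle$ and $x_{\ge N}=\sum_{j\ge N}x_j\phi_j$,
\[
\mu\bigl(\|x_{\ge N}\|>RN^{-\alpha}\sqrt{1+u/N}\bigr)\le e^{-u},\qquad N\in\IN,\quad u>0 .
\]
\end{assumption}
The basis $(\phi_j)$ is used only in the proofs.

\begin{example}\label{ex:design}
Assumption \ref{ass:design} holds in the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\mu$ is any measure on a set $\{x:|x_j|\le Cj^{-s}\ \forall j\}$, $s>1/2$. Then $\alpha=s-1/2$.
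\item $\mu$ is any measure on a bounded set with Kolmogorov widths $O(N^{-\alpha})$. To see this, orthonormalize near-optimal subspaces of dimensions $1,2,4,\dots$, and interleave a basis of their orthogonal complement.
\item $\mu$ is centered Gaussian with covariance eigenvalues $O(j^{-2\alpha-1})$. This follows from Gaussian concentration of the norm.
\end{enumerate}
\end{example}

\subsection{Holomorphic Operators}
Fix $\delta,M>0$ and let $O=\{z\in\X_\IC:\dist(z,\supp\mu)<\delta\}$. For $t>0$, let $\cH(t)$ be the set of holomorphic maps $g:O\to\Y_\IC$ that are $\Y$-valued on $\supp\mu$ and satisfy
\[
\|g(z)\|_{\Y^t}\le Me^{M\|z\|},\qquad z\in O .
\]
\begin{assumption}[Holomorphy]\label{ass:holo}
$g_0\in\cH(t)$ for some $t>0$.
\end{assumption}
For compact $\supp\mu$ the exponential factor is irrelevant, and on cubes we recover the holomorphy assumption of \cite{RZ}. For unbounded designs the factor admits log-normal models. Since $\|X_1\|$ is sub-Gaussian, $\cH(t)$ is bounded in every $L^p(\mu)$, $p<\infty$.

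\subsection{Prior Distribution}
Let $\Gamma_a(x,x')=e^{-a\|x-x'\|^2}$ and $\Gamma=\sum_{a\in\IN}w_a\Gamma_a$, with probability weights $w_a$ that may depend on $n$. The prior $\Pi$ is the law of
\[
G=\sum_{k\in\IN}\kappa_kG_k\eta_k,\qquad\kappa_k=k^{-\tau-1/2},\qquad\tau\sim\pi,
\]
where the $G_k$ are centered Gaussian processes with covariance $\Gamma$, independent of each other and of $\tau$.

\begin{assumption}[Prior]\label{ass:prior}
\begin{enumerate}[label=(\alph*)]
\item There are integers $a_n\le\bar a_n=(\log n)^{1+o(1)}$ with $a_n/\log n\to\infty$, $w_{a_n}\ge n^{-o(1)}$ and, for large $n$, $\sum_{a>\bar a_n}w_a\le n^{-2}$.
\item $\pi$ is a fixed discrete distribution on $(0,\infty)$ with $\sum_\tau\sqrt{\pi(\tau)}<\infty$ and at least one atom in $(0,t]$.
\end{enumerate}
\end{assumption}

\begin{example}\label{ex:kernels}
Part (a) holds for the single kernel $\Gamma_{a_n}$ with $a_n=\lceil\log n\log\log n\rceil$. It also holds for the fixed weights $w_a\propto e^{-a/\log(a+2)}$, with $a_n=\lceil\log n\,(\log\log n)^{1/2}\rceil$ and $\bar a_n=\lceil\log n\,(\log\log n)^2\rceil$. Part (b) holds for every $t$ if $\pi$ gives mass $2^{-i}$ to the $i$-th positive rational number. It also holds for a point mass at $\tau\le t$, in which case $\Pi$ is Gaussian.
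\end{example}

Let $H$ be the RKHS of $\Gamma$ on $\X$. We realize $G_k$ as a series in an ONB of $H$ with standard normal coefficients. It converges almost surely at each fixed point and in $L^2(\mu)$, so sample continuity is not needed. Given $\tau$, the Cameron--Martin space $\IH_\tau$ consists of the maps $h=\sum_kh_k\eta_k$ with $\|h\|_\tau^2:=\sum_k\kappa_k^{-2}\|h_k\|_H^2<\infty$.

Given $\bs X$ and $\tau$, the pair $(G,\bs Z)$ is jointly Gaussian. With $\bs\Gamma=(\Gamma(X_i,X_j))_{i,j\le n}$, the posterior given $\tau$ is therefore Gaussian with mean
\begin{equation}\label{eq:mean}
\hat g_\tau(x)=\sum_{k}\bigl(\Gamma(x,X_i)\bigr)_{i\le n}^\top(\bs\Gamma+\kappa_k^{-2}I)^{-1}\bs Z_k\,\eta_k ,
\end{equation}
and
\[
\Pi(\tau|\data)\propto\pi(\tau)\prod_k\frac{d\mathsf N(0,I+\kappa_k^2\bs\Gamma)}{d\mathsf N(0,I)}(\bs Z_k).
\]
The product converges to a positive limit by Kakutani's theorem, as $\sum_k\kappa_k^2<\infty$. Our point estimator is $\hat g_n:=\hat g_{\hat\tau}$, where $\hat\tau$ is a posterior mode of $\tau$. For a Gaussian prior, $\hat g_n$ is the posterior mean. The inputs enter only through their pairwise distances.

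\section{Posterior Analysis}\label{sec:main}
Assumptions \ref{ass:design}--\ref{ass:prior} are in force unless stated otherwise. Put
\[
m:=\min\bigl\{\alpha,\ \sup\{\tau\le t:\pi(\tau)>0\}\bigr\}.
\]
If the atoms of $\pi$ are dense in $(0,t]$, then $m=\min\{\alpha,t\}$.

\subsection{Approximation and Effective Dimension}
The compact sets
\[
K_n=\bigl\{x\in\supp\mu:\ \|x_{\ge2^\ell}\|^2\le R^24^{-\alpha\ell}(2+2^{2-\ell}\log n)\text{ for all }\ell\ge0\bigr\}
\]
increase with $n$. Assumption \ref{ass:design} with $u=4\log n+2^\ell$ gives $\mu(K_n^c)\le n^{-4}$. Let $\Phi(x)=\Gamma(\cdot,x)\in H$, which has norm one, and define
\[
\Sigma=\IE\,\Phi(X_1)\otimes\Phi(X_1),\qquad\cN(\lambda)=\tr\Sigma(\Sigma+\lambda)^{-1},\qquad\lambda_k=\frac1{n\kappa_k^2},\qquad\cD_\tau=\sum_k\cN(\lambda_k).
\]

\begin{theorem}\label{th:approx}
Fix $\tau>0$ and let $D=D_{\min\{\alpha,\tau\}}$.
\begin{enumerate}[label=(\roman*)]
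\item Uniformly over $g\in\cH(\tau)$,
\[
\inf_{h\in\IH_\tau}\Bigl\{n\sup_{x\in K_n}\|g(x)-h(x)\|^2+n\|g-h\|_{L^4(\mu)}^2+\|h\|_\tau^2\Bigr\}\lessapprox D .
\]
\item $\cD_\tau\lessapprox D$ and $1\lessapprox\|\Sigma\|$.
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{app:approx}. Part (i) controls the bias and part (ii) the posterior spread. Both involve the same $D$, which is why no tuning to $\alpha$ is needed.

\subsection{Posterior Contraction}
\begin{theorem}\label{th:contraction}
Let $\eps>0$ and $\eps_n=n^{-\frac m{2m+1}+\eps}$. Then
\[
\sup_{g_0\in\cH(t)}\IE_{g_0}\Pi\bigl(\|G-g_0\|_\mu>\eps_n\,\big|\,\data\bigr)\to0,\qquad\sup_{g_0\in\cH(t)}\IP_{g_0}\bigl(\|\hat g_n-g_0\|_\mu>\eps_n\bigr)\to0 .
\]
If $\pi$ is a point mass, then also $\sup_{g_0}\IE_{g_0}\|\hat g_n-g_0\|_\mu^2\lesssim\eps_n^2$. All statements are uniform over the measures $\mu$ that satisfy Assumption \ref{ass:design} with given $\alpha$ and $R$.
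\end{theorem}
For the proof see Appendix \ref{app:contraction}. By Example \ref{ex:kernels}, a single prior, independent of $n$, attains the exponent $m=\min\{\alpha,t\}$ simultaneously for all $\mu,\alpha,t,\delta$ and $M$.

\subsection{Bernstein--von Mises Theorem and Credible Sets}
Suppose that $\bar\tau:=\sup\{\tau:\pi(\tau)>0\}<\infty$, and let $\Psi=\cH(\bar\tau)$. We identify $g\in L^2(\mu)$ with the element $\psi\mapsto\langle g,\psi\rangle_\mu$ of $\ell^\infty(\Psi)$, whose norm we denote by $\|\cdot\|_\Psi$. These functionals include multiples of all polynomial moments $\int p(x)\langle g(x),\eta_k\rangle\,d\mu(x)$. Let $\IW$ be white noise on $L^2(\mu)$, indexed by $\Psi$, and put $\IW_n(\psi)=n^{-1/2}\langle\bs E,\bs\psi\rangle$.

\begin{theorem}\label{th:bvm}
Let $m>1/2$ and $\bar\tau<\infty$. Then $\IW$ has a tight version in $\ell^\infty(\Psi)$, and for every $g_0\in\cH(t)$:
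\begin{enumerate}[label=(\roman*)]
\item $\|\sqrt n(\hat g_n-g_0)-\IW_n\|_\Psi\to0$ in probability, and $\IW_n\to\IW$ in distribution in $\ell^\infty(\Psi)$.
\item The bounded Lipschitz distance in $\ell^\infty(\Psi)$ between the posterior law of $\sqrt n(G-\hat g_n)$ and the law of $\IW$ tends to zero in probability.
\item If $\gamma\in(0,1)$ and $\varrho_n$ is the posterior $(1-\gamma)$-quantile of $\|G-\hat g_n\|_\Psi$, then $\varrho_n=O_\IP(n^{-1/2})$ and
\[
\IP_{g_0}\bigl(\|g_0-\hat g_n\|_\Psi\le\varrho_n\bigr)\to1-\gamma .
\]
\end{enumerate}
\end{theorem}
The limit variance $\|\psi\|_\mu^2$ is the information bound for estimating $\langle g_0,\psi\rangle_\mu$. The threshold $1/2$ cannot be lowered: for the designs of Section \ref{sec:minimax}, $\IW$ is unbounded on $\cH(t)$ when $\min\{\alpha,t\}<1/2$, see Appendix \ref{app:lower}.

The next result concerns the prediction norm itself and has no such threshold.

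\begin{theorem}\label{th:balls}
Let $\pi$ be the point mass at some $\tau<\min\{\alpha,t\}$, let $\gamma\in(0,1)$, and let $\varrho_n$ be the posterior $(1-\gamma)$-quantile of $\|G-\hat g_n\|_\mu$. Then for every $\eps>0$,
\[
\inf_{g_0\in\cH(t)}\IP_{g_0}\Bigl(\|g_0-\hat g_n\|_\mu\le\varrho_n\le n^{-\frac\tau{2\tau+1}+\eps}\Bigr)\to1 .
\]
\end{theorem}
Both theorems are proved in Appendix \ref{app:uq}. The posterior does not depend on $\mu$, but these credible sets do, through their norms.

\subsection{Minimax Optimality}\label{sec:minimax}
In this subsection $\mu$ is the law of $\sum_jj^{-\alpha-1/2}\xi_j\phi_j$, where the $\xi_j$ are i.i.d.\ and either uniform on $[-1,1]$ or standard normal. The lower bound of \cite{HWZ} concerns a larger operator class and the uniform design, so we include a direct argument.

\begin{proposition}\label{prop:lower}
With $m_0=\min\{\alpha,t\}$, for every $\eps>0$ and all large $n$,
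\[
\inf_{\tilde g_n}\sup_{g_0\in\cH(t)}\IP_{g_0}\Bigl(\|\tilde g_n-g_0\|_\mu\ge n^{-\frac{m_0}{2m_0+1}-\eps}\Bigr)\ge\frac12 ,
\]
where the infimum is over all estimators.
\end{proposition}

Some condition like Assumption \ref{ass:prior}(a) is also necessary.

\begin{proposition}\label{prop:matern}
Replace the kernel by $\Gamma=\int\Gamma_a\,d\varpi(a)$ for a fixed probability measure $\varpi$ on $(0,\infty)$. There is $C>0$ such that for every $g_0$, with probability tending to one,
\[
\Pi\Bigl(\|G-g_0\|_\mu^2\ge\tfrac18\varpi\bigl([C(\log n)^{2\alpha+1},\infty)\bigr)\,\Big|\,\data\Bigr)\ge\frac1{12}.
\]
\end{proposition}
For the Mat\'ern kernel of order $\varsigma$, the measure $\varpi$ is inverse gamma and $\varpi([a,\infty))\simeq a^{-\varsigma}$. Its posterior thus contracts at best logarithmically, even for $g_0=0$. The proofs are in Appendix \ref{app:lower}.

\section{Applications}\label{sec:appl}
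\subsection{Holomorphic Operators on Cubes}
Let $\mu$ be any measure on the cube $\{|x_j|\le Cj^{-s}\ \forall j\}$ with $s>1/2$. Let $g_0$ be real on the cube, and holomorphic and bounded in $\Y^t$ on a complex neighborhood of it. With a dense hyperprior, Theorem \ref{th:contraction} gives the squared error
\[
n^{-\frac{2r-1}{2r}+\eps},\qquad r=\min\{s,t+\tfrac12\}.
\]
For $r>1$ and the uniform product measure, this is the rate that \cite{RZ} obtain for the posterior mean with a prior depending on $g_0$. Their prior that is independent of $g_0$ has $\min\{s,t\}$ in place of $r$. Theorem \ref{th:contraction} closes this gap. Theorem \ref{th:bvm} applies when $s>1$ and $t>1/2$.

\subsection{Diffusion Equation on the Torus}
Let $f\in C^\infty(\mathbb T^2)$ have mean zero, and let $\Y$ be the mean-zero subspace of $H^1(\mathbb T^2)$. We equip $\Y$ with the normalized real Fourier basis ordered by frequency, so that $\|\cdot\|_{\Y^t}\simeq\|\cdot\|_{H^{1+2t}}$. Let $(\varphi_j)$ be the real Fourier ONB of $L^2(\mathbb T^2)$, ordered in the same way. For $\beta>3$ consider inputs $x=\sum_jj^{-\beta/2}\xi_j\varphi_j$, and set $\X=H^{s_0}(\mathbb T^2)$ with $s_0=(\beta-1)/2$. Let $g_0(x)=u\in\Y$ solve
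\[
-\nabla\cdot(A(x)\nabla u)=f .
\]

\begin{proposition}\label{prop:darcy}
Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $A(x)=e^x$, and the $\xi_j$ are i.i.d.\ standard normal.
\item $A(x)=\bar a+x$ with $\bar a\in\X$, the $\xi_j$ are uniformly bounded with arbitrary joint law, and $A(x)\ge a_{\min}>0$ on $\supp\mu$.
\end{enumerate}
Then Assumptions \ref{ass:design} and \ref{ass:holo} hold with $\alpha=t=(\beta-1)/4$. Hence, if the atoms of $\pi$ are dense in $(0,t]$, the posterior contracts at the squared rate $n^{-\frac{\beta-1}{\beta+1}+\eps}$. If also $\bar\tau<\infty$, Theorem \ref{th:bvm} holds.
\end{proposition}
The proof is in Appendix \ref{app:darcy}. For independent uniform $\xi_j$, the exponents in \cite{RZ} are $(\beta-2)/\beta$ for $\beta>4$ with the $g_0$-dependent prior, and $(\beta-3)/(\beta-1)$ for $\beta>5$ otherwise. The gain over the first of these comes from a sharper elliptic estimate, which would also benefit their estimator.

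\section{Conclusion and Outlook}
Radial Gaussian process priors learn holomorphic operators at the minimax exponent without knowledge of the input structure, and they provide asymptotically valid credible sets.

The results are asymptotic, and the factors $n^{o(1)}$ may be large at practical sample sizes. The noise level and the output basis are assumed known. We do not cover the larger class of \cite{HWZ}, whose members need only be bounded on $\ell^1$-neighborhoods of the cube. Sharp rates in the supremum norm and neural network priors, both raised in \cite{RZ}, are not treated here.

\appendix
\section{Proof of Theorem \ref{th:approx}}\label{app:approx}
Throughout the appendices, $n$ is sufficiently large.

\subsection{Preparation}\label{app:prep}
Let $\ell(j)=\lfloor\log_2j\rfloor$. Fix $\sigma\in(0,\alpha)$, and choose $\theta\in(0,1/4)$ with $(\alpha-\sigma)(1-\theta)>\theta$. Let $d+1$ be the smallest power of two that is at least $(\log n)^{1-\theta}$, and put $r_n=(\log n)^{-\theta/2}$. We split $z=z'+z''$ into its head ($j\le d$) and its tail ($j>d$).

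For $x\in K_n$, summing over dyadic blocks gives $\sum_{j>d}4^{\sigma\ell(j)}x_j^2\lesssim(\log n)^{\theta-2(\alpha-\sigma)(1-\theta)}$. Hence, for all $x\in K_n$ and every fixed $C$,
\begin{equation}\label{eq:geom}
\|x\|\lesssim\sqrt{\log n},\qquad\sum_{j>d}4^{\sigma\ell(j)}x_j^2\le\frac{r_n^2}4,\qquad e^{\bar a_nr_n^2}=n^{o(1)},\qquad(\log n)^{Cd}=n^{o(1)} .
\end{equation}

Expanding $e^{2a\langle x,x'\rangle}$ gives
\begin{equation}\label{eq:series}
\Gamma_a(x,x')=\sum_\nu e_{a,\nu}(x)e_{a,\nu}(x'),\qquad e_{a,\nu}(x)=\sqrt{(2a)^{|\nu|}/\nu!}\;x^\nu e^{-a\|x\|^2}.
\end{equation}
Let $H_a$ be the RKHS of $\Gamma_a$, whose norm is translation invariant. Let $Q=\sum_\nu c_\nu z^\nu$ be a polynomial in finitely many variables with coefficients in $\Y_\IC$. By \eqref{eq:series}, for every $y\in\X$,
\begin{equation}\label{eq:fock}
\bigl\|e^{-a\|\cdot-y\|^2}Q(\cdot-y)\bigr\|^2_{H_a\otimes\Y_\IC}\le\sum_\nu\frac{\nu!\,\|c_\nu\|^2}{(2a)^{|\nu|}}=\IE\bigl\|Q(\xi/\sqrt{2a})\bigr\|^2,
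\end{equation}
where the $\xi_j$ are i.i.d.\ standard complex normal.

\subsection{Approximation}
\begin{lemma}\label{lem:approx}
Let $f:O\to\Y_\IC$ be holomorphic with $\|f(z)\|\le Me^{M\|z\|}$. Let $\sigma\in(0,\alpha)$, $\eps>0$ and $1\le N\le n$. There is $h\in H\otimes\Y_\IC$, with values in the closed span of the range of $f$, such that, uniformly in $f$ and $N$,
\[
\sup_{K_n}\|f-h\|\le n^{o(1)}N^{-\sigma}+n^{-1},\qquad\|h\|^2_{H\otimes\Y_\IC}\le n^{o(1)}N^{1+2\eps}.
\]
\end{lemma}
\begin{proof}
We localize the head with a Gaussian partition of unity and use a graded Taylor expansion in each localized piece. Put $a=a_n$, $L=\lfloor\log_2N\rfloor$, $r=\delta/4$ and $\rho=2^{-\sigma-1}r$.

{\bf Step 1 (local expansions).} Let $U\subset\operatorname{span}\{\phi_1,\dots,\phi_d\}$ be the closed $\rho$-neighborhood of $\{x':x\in K_n\}$. Define the norm
\[
\tn z^2=\|z'\|^2/r^2+\|z''\|^2/r_n^2
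\]
on $\X_\IC$, with closed unit ball $B$. For $y\in U$ and $z\in B$ we have $\dist(y+z,K_n)\le\rho+r_n+r<\delta$. Thus
\[
F_y(z):=f(y+z)\exp\Bigl(a\sum_{j>d}z_j^2\Bigr)
\]
is holomorphic near $B$. By \eqref{eq:geom} it is bounded on $B$ by some $M_n=n^{o(1)}$, which we also take as a bound for $f$ on $K_n$.

Give the variable $z_j$ the degree $\deg(j)=1$ for $j\le d$ and $\deg(j)=\ell(j)$ for $j>d$. Put $T_\zeta z=\sum_j\zeta^{\deg(j)}z_j\phi_j$. Let $P_{y,p}$ be the sum of those terms $c_\nu z^\nu$ of the Taylor series of $F_y$ at $0$ for which $\sum_j\deg(j)\nu_j=p$. This is a polynomial in finitely many variables, of ordinary degree at most $p$, and $P_{y,p}(T_\zeta z)=\zeta^pP_{y,p}(z)$.

For $z\in B$, the value $P_{y,p}(z)$ is the $p$-th Taylor coefficient of $\zeta\mapsto F_y(T_\zeta z)$. This is clear for finitely supported $z$, and follows in general from continuity and Cauchy's formula. As $T_\zeta B\subset B$ for $|\zeta|\le1$, Cauchy's estimate gives $\|P_{y,p}\|\le M_n$ on $B$. The maximum principle on complex lines then yields
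\begin{equation}\label{eq:growth}
\|P_{y,p}(z)\|\le M_n\max\{1,\tn z\}^p,\qquad z\in\X_\IC .
\end{equation}

Put $Q_y=\sum_{p\le L}P_{y,p}$. If $x\in K_n$ and $\|x'-y\|\le\rho$, then $T_{2^\sigma}(x-y)\in B$ by \eqref{eq:geom}. Cauchy's estimate on the disc $|\zeta|<2^\sigma$ gives $\|P_{y,p}(x-y)\|\le M_n2^{-\sigma p}$. Since $F_y(x-y)=f(x)e^{a\|x''\|^2}$, we conclude that
\begin{equation}\label{eq:local}
\bigl\|f(x)-e^{-a\|x''\|^2}Q_y(x-y)\bigr\|\lesssim M_nN^{-\sigma}.
\end{equation}

{\bf Step 2 (norm of the pieces).} Let $\zeta=2^{-1/2-\eps}$ and $p\le L$. By homogeneity, \eqref{eq:growth} and $\max\{1,u\}\le e^u$,
\[
\IE\|P_{y,p}(\xi/\sqrt{2a})\|^2\le\zeta^{-2p}M_n^2\,\IE\exp\Bigl(\frac L{2a}\tn{T_\zeta\xi}^2\Bigr)\le N^{1+2\eps}M_n^2\prod_j(1-v_j)^{-1},
\]
where
\[
v_j=\frac{L\zeta^2}{2ar^2}\quad(j\le d),\qquad v_j=\frac{L\,2^{-(1+2\eps)\ell(j)}}{2ar_n^2}\quad(j>d).
\]
As $L/a\to0$, we have $v_j=o(1)$ for $j\le d$, and $v_j\lesssim(\log n)^{2\theta-1}=o(1)$ for $j>d$. Moreover $\sum_jv_j\lesssim d+(\log n)^\theta=o(\log n)$. So the product is $n^{o(1)}$. Summing over the $L+1$ values of $p$ shows $\IE\|Q_y(\xi/\sqrt{2a})\|^2\le n^{o(1)}N^{1+2\eps}$.

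{\bf Step 3 (gluing).} Define
\[
h(x)=(a/\pi)^{d/2}\int_Ue^{-a\|x-y\|^2}Q_y(x-y)\,dy .
\]
By \eqref{eq:geom}, $(a/\pi)^{d/2}\operatorname{vol}(U)\le n^{o(1)}$. The norm bound follows from \eqref{eq:fock}, Step 2 and $\|h\|_{H\otimes\Y_\IC}^2\le w_a^{-1}\|h\|^2_{H_a\otimes\Y_\IC}$.

Let $x\in K_n$, and let $\chi(v)=(a/\pi)^{d/2}e^{-a\|v\|^2}$, a probability density on $\IR^d$. Then
\[
h(x)=\int_U\chi(x'-y)\,e^{-a\|x''\|^2}Q_y(x-y)\,dy,\qquad f(x)=\int_{\IR^d}\chi(x'-y)f(x)\,dy .
\]
The ball $\|y-x'\|\le\rho$ lies in $U$, and there we use \eqref{eq:local}. For the other $y\in U$, the bound \eqref{eq:growth} and $L/(2r^2)\le a/4$ give
\[
\|Q_y(x-y)\|\le(L+1)M_n\bigl(1+\|x'-y\|^2/r^2\bigr)^{L/2}\le(L+1)M_ne^{a\|x'-y\|^2/4}.
\]
The complement of the ball therefore contributes at most
\[
(L+2)M_n\int_{\|v\|>\rho}\chi(v)e^{a\|v\|^2/4}\,dv\le(L+2)M_n2^{d/2}e^{-a\rho^2/4}\le n^{-1}
\]
to $\|f(x)-h(x)\|$, because $a/\log n\to\infty$.
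\end{proof}

{\bf Proof of Theorem \ref{th:approx}(i).} Let $u=\min\{\alpha,\tau\}$, so $D=D_u$. Let $g^{(i)}$ be the projection of $g$ onto $\operatorname{span}\{\eta_k:2^i\le k<2^{i+1}\}$. For $2^i\le D$, apply Lemma \ref{lem:approx} to $2^{i\tau}g^{(i)}$ with $N=2^{-i}D$, with $\sigma$ close to $\alpha$ and with $\eps$ small, and take real parts. This gives $h^{(i)}$ with values in the same block and
\[
\sup_{K_n}\|g^{(i)}-h^{(i)}\|\lessapprox2^{-i\tau}(2^{-i}D)^{-\alpha}+n^{-1}\lesssim D^{-u},\qquad\|h^{(i)}\|_\tau^2\lessapprox2^{i(2\tau+1)}2^{-2i\tau}2^{-i}D=D .
\]
Let $h$ be the sum of these $O(\log n)$ maps. The remaining blocks involve only $k>D$, so their sum has norm $\lessapprox D^{-\tau}$ on $K_n$. This proves the bounds on $K_n$ and on $\|h\|_\tau$.

Outside $K_n$ we use $\|h(x)\|\le\|h\|_\tau\le\sqrt n$, $\|g\|_{L^8(\mu)}\lesssim1$ and $\mu(K_n^c)\le n^{-4}$. They give $\int_{K_n^c}\|g-h\|^4d\mu\lesssim n^{-2}$, and the $L^4$ bound follows.\qed

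\subsection{Effective Dimension}
{\bf Step 1 (low-rank approximation).} Let $1\le N\le n$. In the expansion $\Gamma=\sum_{a,\nu}w_a\,e_{a,\nu}\otimes e_{a,\nu}$, keep the terms with
\[
a\le\bar a_n,\qquad\sum_{j\le d}\nu_j\le(\log n)^3,\qquad W(\nu):=\prod_{j>d}2^{\ell(j)\nu_j}\le N .
\]
There are $n^{o(1)}$ choices for $a$ and for the head of $\nu$. For every $\eps>0$, the number of tails is at most
\[
N^{1+\eps}\sum_{\text{tails}}W(\nu)^{-1-\eps}\le N^{1+\eps}\prod_{j\ge2}\bigl(1-2^{-(1+\eps)\ell(j)}\bigr)^{-1}\lesssim N^{1+\eps}.
\]

To bound the discarded terms, observe that $\nu\mapsto e_{a,\nu}(x)^2$ is the joint law of independent Poisson variables with means $2ax_j^2$. Let $x\in K_n$ and $a\le\bar a_n$. The sum of the head variables is Poisson with mean at most $(\log n)^{2+o(1)}$, so it exceeds $(\log n)^3$ with probability at most $n^{-2}$. By Markov's inequality and \eqref{eq:geom}, the event $W>N$ has probability at most
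\[
N^{-2\sigma}\exp\Bigl(2a\sum_{j>d}(4^{\sigma\ell(j)}-1)x_j^2\Bigr)\le n^{o(1)}N^{-2\sigma}.
\]
The terms with $a>\bar a_n$ and the points outside $K_n$ each contribute at most $n^{-2}$ to the trace.

The integral operator of $\Gamma$ on scalar $L^2(\mu)$ has the same nonzero eigenvalues as $\Sigma$. Since $\sigma<\alpha$ and $\eps>0$ are arbitrary, we have shown that it is the sum of two positive operators, one of rank $\lessapprox N$ and one of trace $\lessapprox N^{-2\alpha}+n^{-2}$. By Weyl's inequality,
\begin{equation}\label{eq:effdim}
\cN(\lambda)\lessapprox N+N^{-2\alpha}/\lambda,\qquad1\le N\le n,\quad\lambda\ge1/n .
\end{equation}
Taking $N=n^\eps$ shows that at most $n^{2\eps}$ eigenvalues carry half of $\tr\Sigma=1$. Hence $1\lessapprox\|\Sigma\|$.

{\bf Step 2 (summation over the outputs).} Let again $u=\min\{\alpha,\tau\}$ and $D=D_u$. For $k\le D$, \eqref{eq:effdim} with $N=D/k$ gives
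\[
\cN(\lambda_k)\lessapprox D/k+nk^{-2u-1}(D/k)^{-2u}=2D/k .
\]
For $k>D$ we use $\cN(\lambda_k)\le1/\lambda_k\le nk^{-2u-1}$. Summing over $k$ gives $\cD_\tau\lessapprox D$. This proves Theorem \ref{th:approx}(ii).\qed

\section{Proof of Theorem \ref{th:contraction}}\label{app:contraction}
\subsection{The Gaussian Posterior}
Let $\hat\Sigma=n^{-1}\sum_i\Phi(X_i)\otimes\Phi(X_i)$. We use the following consequence of the operator Bernstein inequality \cite[Lemma 3.6]{RCR}. There is an absolute constant $c_0$ such that, if $\|\Phi\|\le1$, $u\in(0,1)$ and $c_0\log(n/u)/n\le\lambda\le\|\Sigma\|$, then $\Sigma+\lambda\preceq2(\hat\Sigma+\lambda)$ with probability at least $1-u$.

We apply this with $u=n^{-4}$, which Theorem \ref{th:approx}(ii) permits. We obtain an event $\cE_n$, depending only on the design and of probability at least $1-2n^{-3}$, on which all $X_i$ lie in $K_n$ and
\begin{equation}\label{eq:event}
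\Sigma+\lambda\preceq10c_0\log(n)\,(\hat\Sigma+\lambda)\qquad\text{for all }\lambda\ge1/n .
\end{equation}

On $\Y^n=\bigoplus_k\IR^n$ define $\bs C_\tau=\bigoplus_k\kappa_k^2\bs\Gamma$ and $\bs A_\tau=\bs C_\tau(I+\bs C_\tau)^{-1}$. These operators are trace class, and they decrease in $\tau$. Write $\mathsf R_\tau$ for the linear map $\bs Z\mapsto\hat g_\tau$ in \eqref{eq:mean}. The values of $\mathsf R_\tau\bs y$ at the design points are $\bs A_\tau\bs y$. The following ridge identities are checked blockwise:
\begin{gather}
\|\bs A_\tau\bs y\|^2+\|\mathsf R_\tau\bs y\|_\tau^2=\langle\bs y,\bs A_\tau\bs y\rangle,\qquad\langle\mathsf R_\tau\bs y,h\rangle_\tau=\langle(I-\bs A_\tau)\bs y,\bs h\rangle\quad(h\in\IH_\tau),\label{eq:ridge}\\
b_\tau(g):=\min_{h\in\IH_\tau}\bigl\{n\|g-h\|_n^2+\|h\|_\tau^2\bigr\}=\langle\bs g,(I-\bs A_\tau)\bs g\rangle .\notag
\end{gather}
The minimum is attained at $\mathsf R_\tau\bs g$. Since $\sum_k\kappa_k^2\|\bs E_k\|^2<\infty$ almost surely, \eqref{eq:ridge} also holds for $\bs y=\bs E$ and $\bs y=\bs Z$. Consequently
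\begin{equation}\label{eq:Q}
\cQ_\tau:=n\|\hat g_\tau-g_0\|_n^2+\|\hat g_\tau\|_\tau^2\le2b_\tau(g_0)+2\langle\bs E,\bs A_\tau\bs E\rangle .
\end{equation}

Fix $\tau$. On $\cE_n$, \eqref{eq:event} gives $\tr\bs A_\tau=\sum_k\tr\hat\Sigma(\hat\Sigma+\lambda_k)^{-1}\lessapprox\sum_k\tr\hat\Sigma(\Sigma+\lambda_k)^{-1}$. Together with Theorem \ref{th:approx} this shows
\begin{equation}\label{eq:basic}
\IE[1_{\cE_n}\tr\bs A_\tau]\lessapprox D_{\min\{\alpha,\tau\}},\qquad\sup_{g\in\cH(\tau)}b_\tau(g)\lessapprox D_{\min\{\alpha,\tau\}}\quad\text{on }\cE_n .
\end{equation}

Let $m_0=\min\{\alpha,t\}$, and let $h_0$ be a deterministic approximation of $g_0$ as in Theorem \ref{th:approx}(i) with $\tau=t$. Put $|f|_*^2=\|f\|_\mu^2+n^{-1}\|f\|^2_{H\otimes\Y}$. Apply \eqref{eq:event} to each component of $f-h_0$, and use $\|f\|_{H\otimes\Y}\le\|f\|_\tau$. On $\cE_n$ we obtain, uniformly over $\tau>0$ and $f\in\IH_\tau$,
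\begin{equation}\label{eq:transfer}
n|f-h_0|_*^2+n\|f-g_0\|_\mu^2\lessapprox n\|f-g_0\|_n^2+\|f\|_\tau^2+D_{m_0}.
\end{equation}

Finally, given $\tau$ and the data, write $G=\hat g_\tau+V$. The components $V_k$ are independent centered Gaussian processes with covariances $n^{-1}\langle\Phi(x),(\hat\Sigma+\lambda_k)^{-1}\Phi(x')\rangle_H$. The covariance operator of $\bs V$ is $\bs A_\tau$. By \eqref{eq:event}, the covariance operator $S_\tau$ of $V$ in $L^2(\mu)$ satisfies, on $\cE_n$ and uniformly in $\tau$,
\begin{equation}\label{eq:spread}
\|S_\tau\|\lessapprox1/n,\qquad\tr S_\tau=\frac1n\sum_k\tr\Sigma(\hat\Sigma+\lambda_k)^{-1}\lessapprox\cD_\tau/n .
\end{equation}

\subsection{The Posterior of the Hyperparameter}
\begin{lemma}\label{lem:hyper}
Let $0<m'<m$. There is a set $\cT$ of atoms of $\pi$, depending on $\bs X$ and $g_0$, such that with probability tending to one, uniformly in $g_0\in\cH(t)$, the event $\cE_n$ holds and
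\[
\Pi(\tau\notin\cT|\data)\le1/n,\qquad\hat\tau\in\cT,\qquad\sup_{\tau\in\cT}(\cQ_\tau+\cD_\tau)\le D_{m'} .
\]
\end{lemma}
\begin{proof}
Choose an atom $\tau_*\le t$ with $m_*:=\min\{\alpha,\tau_*\}>m'$, and choose $m''\in(m',m_*)$. Put $D=D_{m_*}$, and fix $\eps>0$ so small that $n^{3\eps}D\le D_{m''}^{1-\eps}$. Given the design, let $\Lambda_\tau$ be the density of the marginal law $\mathsf N(0,I+\bs C_\tau)$ of $\bs Z$ with respect to its true law $\mathsf N(\bs g_0,I)$. Then $\Pi(\tau|\data)\propto\pi(\tau)\Lambda_\tau$.

{\bf Step 1 (lower bound at $\tau_*$).} The eigenvalues of $\bs C_\tau$ lie in $[0,n]$. The Gaussian Kullback--Leibler formula therefore gives
\[
2\,\IE[-\log\Lambda_\tau|\bs X]=\log\det(I+\bs C_\tau)-\tr\bs A_\tau+b_\tau(g_0)\le\log(1+n)\tr\bs A_\tau+b_\tau(g_0).
\]
Also $\IE[(\log\Lambda_\tau)_+|\bs X]\le\IE[\Lambda_\tau|\bs X]=1$. By \eqref{eq:basic} and Markov's inequality, $\Lambda_{\tau_*}\ge\exp(-n^\eps D)$ with probability tending to one.

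{\bf Step 2 (upper bound).} Let $q_\tau$ be the number of eigenvalues of $\bs C_\tau$ that are at least one. The function $(1+u)^{1/4}(1+u/2)^{-1/2}$ decreases on $[0,\infty)$ from the value $1$, and is below $e^{-1/40}$ at $u=1$. The Gaussian Hellinger affinity thus satisfies
\[
\IE[\Lambda_\tau^{1/2}|\bs X]=\frac{\det(I+\bs C_\tau)^{1/4}}{\det(I+\bs C_\tau/2)^{1/2}}\exp\Bigl(-\tfrac18\bigl\langle\bs g_0,(I+\bs C_\tau/2)^{-1}\bs g_0\bigr\rangle\Bigr)\le e^{-(q_\tau+b_\tau(g_0))/40}.
\]
Let $\cT$ be the set of atoms with $q_\tau+b_\tau(g_0)\le n^{2\eps}D$. Then
\[
\IE\Bigl(\sum_{\tau\notin\cT}\pi(\tau)\Lambda_\tau\Bigr)^{1/2}\le e^{-n^{2\eps}D/40}\sum_\tau\sqrt{\pi(\tau)} .
\]
Markov's inequality and Step 1 show that $\sum_{\tau\notin\cT}\pi(\tau)\Lambda_\tau\le n^{-1}\pi(\tau_*)\Lambda_{\tau_*}$ with probability tending to one. This proves the first two claims.

{\bf Step 3 (properties of $\cT$).} On $\cE_n$, \eqref{eq:event} and Theorem \ref{th:approx}(ii) give $\|\bs\Gamma\|=n\|\hat\Sigma\|\ge n^{1-\eps}$. Counting only the top eigenvalue of each block, we find for $\tau\in\cT$ that
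\[
D_\tau^{1-\eps}\le q_\tau+1\le n^{3\eps}D\le D_{m''}^{1-\eps}.
\]
Hence $\tau\ge m''$. It follows that $\cD_\tau\le\cD_{m''}\lessapprox D_{m''}$ and, by \eqref{eq:Q},
\[
\cQ_\tau\le2n^{2\eps}D+2\langle\bs E,\bs A_{m''}\bs E\rangle .
\]
The right-hand side does not depend on $\tau$. Its expectation on $\cE_n$ is $\lessapprox D_{m''}$ by \eqref{eq:basic}. As $m''>m'$, Markov's inequality completes the proof.
\end{proof}

{\bf Proof of Theorem \ref{th:contraction}.} On the event of Lemma \ref{lem:hyper}, \eqref{eq:transfer} and \eqref{eq:spread} give
\[
\sup_{\tau\in\cT}\bigl(\|\hat g_\tau-g_0\|_\mu^2+\tr S_\tau\bigr)\lessapprox D_{m'}/n .
\]
For $m'$ close to $m$, the first two assertions follow from Markov's inequality under the posterior.

Now let $\pi$ be a point mass. By \eqref{eq:Q}--\eqref{eq:transfer}, $\IE[1_{\cE_n}\|\hat g_n-g_0\|_\mu^2]\lessapprox D_m/n$. For any design, $\|\hat g_n\|_\mu^2\le\cQ_\tau$ and $\IE[\cQ_\tau|\bs X]\lesssim n(1+\|g_0\|_n^2)$. By H\"older's inequality, the event $\cE_n^c$ therefore contributes $O(1/n)$. All estimates depend on $\mu$ only through $\alpha$ and $R$.\qed

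\section{Proofs of Theorems \ref{th:bvm} and \ref{th:balls}}\label{app:uq}
\subsection{An Envelope for the Test Operators}
\begin{lemma}\label{lem:envelope}
Let $\alpha,\bar\tau>1/2$. There are $\psi_1,\psi_2,\dots$ in the linear span of $\Psi$ such that $\vartheta:=(\sum_j\|\psi_j(\cdot)\|^2)^{1/2}$ has all moments under $\mu$, and every $\psi\in\Psi$ has the form $\psi=\sum_jc_j\psi_j$ with $\sum_jc_j^2\le1$. The series converges in $\Y^{\bar\tau}$ at every point of $\bigcup_nK_n$.
\end{lemma}
\begin{proof}
Use Appendix \ref{app:prep} with $\sigma\in(1/2,\alpha)$. Put $u_j=c\,2^{-\sigma\ell(j)}$, with $c>0$ so small that $\sum_ju_j^2\le\delta^2/4$, and write $z/u=(z_j/u_j)_j$. For $y\in\supp\mu$, Parseval's identity on the tori $|z_j|=u_j$ gives Taylor coefficients with
\[
\psi(y+z)=\sum_\nu c_{y,\nu}(z/u)^\nu,\qquad\sum_\nu\|c_{y,\nu}\|_{\Y^{\bar\tau}}^2\le M^2e^{2M(\|y\|+\delta)} .
\]
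If $\|z/u\|_{\ell^2}\le1/2$, then $\sum_\nu|(z/u)^\nu|^2=\prod_j(1-|z_j/u_j|^2)^{-1}\le2$. The expansion thus extends by continuity from finitely supported $z$ to all such $z$.

By \eqref{eq:geom}, $K_n$ splits into at most $(\log n)^{Cd}=n^{o(1)}$ Borel cells of diameter at most $1/2$ in the norm $\|z/u\|_{\ell^2}$. Indeed, the tails have norm $O(r_n)$, and we subdivide the heads by a grid.

Fix a large $i_0$. Put $S_{i_0}=K_{2^{i_0}}$ and $S_i=K_{2^i}\setminus K_{2^{i-1}}$ for $i>i_0$. Split $S_i$ into $J_i\le2^{o(i)}$ such cells, and pick a point $y$ in each. Let $M_i=2^{o(i)}$ bound $Me^{M(\|y\|+\delta)}$ on $K_{2^i}$, and put $\chi_i=2iM_i\sqrt{J_i}$. The sequence
\[
c(\psi)=\bigl(\chi_i^{-1}k^{\bar\tau}\operatorname{Re}\langle c_{y,\nu},\eta_k\rangle\bigr)_{i,y,\nu,k}
\]
is linear in $\psi$ and has $\ell^2$-norm at most one for $\psi\in\Psi$. For $x\in S_i$ in the cell of $y$, we have $\psi(x)=\Theta(x)c(\psi)$ with
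\[
\Theta(x)c=\chi_i\sum_{\nu,k}c_{i,y,\nu,k}\,k^{-\bar\tau}\bigl((x-y)/u\bigr)^\nu\eta_k .
\]
This operator is bounded from $\ell^2$ to $\Y^{\bar\tau}$. As a map into $\Y$, its squared Hilbert--Schmidt norm is at most $2\chi_i^2\sum_kk^{-2\bar\tau}\le2^{o(i)}$. Since $\mu(S_i)\le2^{-4(i-1)}$ for $i>i_0$, this norm has all moments.

Finally, apply the Gram--Schmidt procedure to a dense sequence in $c(\Psi)$. It produces an orthonormal system $(c(\psi_j))_j$ whose closed span contains $c(\Psi)$, and then $\vartheta\le\|\Theta\|_{\rm HS}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:bvm}}
Fix $m'\in(1/2,m)$, so that $D_{m'}\le n^{1/2-\eps}$ for some $\eps>0$. We work on the event of Lemma \ref{lem:hyper}. By Lemma \ref{lem:envelope}, each linear functional $F$ appearing below satisfies $\|F\|_\Psi^2\le\sum_jF(\psi_j)^2$. In particular $\IW$ is the image, under a contraction, of the Gaussian vector $(\IW(\psi_j))_j\in\ell^2$, and so it is tight.

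{\bf Step 1 (three estimates).} First, given the design, $(\IW_n(\psi_j))_j$ is a centered Gaussian vector in $\ell^2$ with covariance $(\langle\psi_j,\psi_l\rangle_n)_{j,l}$. Since $\IE\vartheta^2<\infty$, the law of large numbers shows that this converges in trace norm to $(\langle\psi_j,\psi_l\rangle_\mu)_{j,l}$. Hence the conditional law of $\IW_n$ converges weakly to the law of $\IW$, in probability.

Second, let $B_n=n^{-1}\sum_jb_{\bar\tau}(\psi_j)$. The expectation of the $j$-th term is at most $\|\psi_j\|_\mu^2$, which is summable in $j$. It tends to zero by Theorem \ref{th:approx}(i), because $\psi_j$ is a multiple of an element of $\Psi$. Thus $\IE B_n\to0$.

Third, let $\mu_n$ be the empirical measure of the design, and define
\[
\Delta_{jk}=\int\langle\psi_j,\eta_k\rangle\,\Phi\,d(\mu_n-\mu)\in H,\qquad\Xi^2=\sum_{j,k}\|(\Sigma+1/n)^{-1/2}\Delta_{jk}\|_H^2 .
\]
The variable $Y=\|(\Sigma+1/n)^{-1/2}\Phi(X_1)\|_H^2$ is at most $n$, and its mean is $\cN(1/n)\le\cD_\alpha\lessapprox D_m$. Splitting according to whether $\vartheta$ exceeds a small power of $n$, and using all moments of $\vartheta$, we obtain
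\[
\IE\,\Xi^2\le n^{-1}\IE[\vartheta(X_1)^2Y]\lessapprox D_m/n .
\]

{\bf Step 2 (expansion in the empirical inner product).} Let $\tau\in\cT$ and $\psi\in\Psi$. Put $h=\mathsf R_{\bar\tau}\bs\psi$ and $\bs r=\bs\psi-\bs h=(I-\bs A_{\bar\tau})\bs\psi$. Then $h\in\IH_\tau$ and $\|\bs r\|^2+\|h\|_\tau^2\le b_{\bar\tau}(\psi)\lessapprox D_m$. By \eqref{eq:ridge} we have $\langle\bs Z-\hat{\bs g}_\tau,\bs h\rangle=\langle\hat g_\tau,h\rangle_\tau$, and hence
\[
n\langle\hat g_\tau-g_0,\psi\rangle_n-\langle\bs E,\bs\psi\rangle=\langle\hat{\bs g}_\tau-\bs g_0,\bs r\rangle-\langle\hat g_\tau,h\rangle_\tau-\langle\bs E,\bs r\rangle .
\]
The first two terms on the right are together bounded by $(\cQ_\tau b_{\bar\tau}(\psi))^{1/2}\lessapprox D_{m'}$. The last term does not depend on $\tau$, and
\[
\IE\Bigl[\sup_{\psi\in\Psi}\langle\bs E,\bs r\rangle^2\Big|\bs X\Bigr]\le\sum_j\|(I-\bs A_{\bar\tau})\bs\psi_j\|^2\le nB_n .
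\]
So the left-hand side is $o_\IP(\sqrt n)$, uniformly over $\tau\in\cT$ and $\psi\in\Psi$.

{\bf Step 3 (passing to $L^2(\mu)$).} Write $\hat g_\tau-g_0=(\hat g_\tau-h_0)+(h_0-g_0)$. For the first summand, the reproducing property and the Cauchy--Schwarz inequality give
\[
\sup_{\psi\in\Psi}\Bigl|\int\langle\hat g_\tau-h_0,\psi\rangle\,d(\mu_n-\mu)\Bigr|\le|\hat g_\tau-h_0|_*\,\Xi .
\]
By \eqref{eq:transfer}, $|\hat g_\tau-h_0|_*^2\lessapprox D_{m'}/n$ uniformly over $\cT$. With Step 1, the product is $o_\IP(n^{-1/2})$.

The second summand is deterministic. The corresponding supremum has second moment at most
\[
n^{-1}\IE\bigl[\|(h_0-g_0)(X_1)\|^2\vartheta(X_1)^2\bigr]\lesssim n^{-1}\|h_0-g_0\|_{L^4(\mu)}^2=o(1/n).
\]
Together with Step 2 this proves
\begin{equation}\label{eq:expansion}
\sup_{\tau\in\cT}\bigl\|\sqrt n(\hat g_\tau-g_0)-\IW_n\bigr\|_\Psi\to0\quad\text{in probability}.
\end{equation}
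Since $\hat\tau\in\cT$, assertion (i) follows.

{\bf Step 4 (posterior fluctuations).} Condition on the data and on $\tau\in\cT$. The covariance formula for $V$ and \eqref{eq:event} give, uniformly in $\tau$,
\[
n\sum_j\IE\bigl(\langle V,\psi_j\rangle_n-\langle V,\psi_j\rangle_\mu\bigr)^2=\sum_{j,k}\langle\Delta_{jk},(\hat\Sigma+\lambda_k)^{-1}\Delta_{jk}\rangle_H\lessapprox\Xi^2 .
\]
This tends to zero in probability by Step 1.

Let $\bs E'$ be an independent copy of $\bs E$. The vector $(\sqrt n\langle V,\psi_j\rangle_n)_j$ has the same law as $(n^{-1/2}\langle\bs E',\bs A_\tau^{1/2}\bs\psi_j\rangle)_j$. Because
\[
(I-\bs A_\tau^{1/2})^2\preceq I-\bs A_\tau\preceq I-\bs A_{\bar\tau},
\]
the mean squared $\ell^2$-distance of the latter vector from $(n^{-1/2}\langle\bs E',\bs\psi_j\rangle)_j$ is at most $B_n$. By Step 1, the law of $\sqrt nV$ therefore converges to that of $\IW$ in the bounded Lipschitz metric, in probability and uniformly over $\tau\in\cT$.

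By \eqref{eq:expansion}, $\sqrt n\|\hat g_\tau-\hat g_n\|_\Psi\to0$ uniformly over $\cT$. Averaging over the posterior of $\tau$ proves (ii).

{\bf Step 5 (coverage).} The norm of a nonzero tight centered Gaussian element has a continuous distribution function that is strictly increasing on $[0,\infty)$. By (ii), $\sqrt n\varrho_n$ thus converges in probability to the $(1-\gamma)$-quantile of $\|\IW\|_\Psi$. Now (iii) follows from (i).\qed

\subsection{Proof of Theorem \ref{th:balls}}
Condition on a design in $\cE_n$. Write $\hat g_n=\mathsf R_\tau\bs g_0+v$ with $v=\mathsf R_\tau\bs E$. The covariance $S'$ of $v$ in $L^2(\mu)$ arises from $S_\tau$ on replacing $(\hat\Sigma+\lambda_k)^{-1}$ by $\hat\Sigma(\hat\Sigma+\lambda_k)^{-2}$. Hence $S'\preceq S_\tau$. As $\|\hat\Sigma\|\le1=\tr\Sigma$,
\[
\tr S_\tau-\tr S'=\frac1n\sum_k\lambda_k\tr\Sigma(\hat\Sigma+\lambda_k)^{-2}\ge\sum_{k:\,\lambda_k\ge1}\frac1{4n\lambda_k}\gtrsim\frac{D_\tau}n .
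\]
By \eqref{eq:spread}, $\tr S_\tau\lessapprox D_\tau/n$. The variances of $\|V\|_\mu^2$ and $\|v\|_\mu^2$ are at most $2\|S_\tau\|\tr S_\tau\lessapprox D_\tau/n^2$. Chebyshev's inequality gives
\[
\varrho_n^2=\tr S_\tau+o(D_\tau/n),\qquad\|v\|_\mu^2=\tr S'+o_\IP(D_\tau/n).
\]
Since $\tau<m_0\le t$, we have $b_\tau(g_0)\le b_t(g_0)\lessapprox D_{m_0}$. By \eqref{eq:transfer}, $\|\mathsf R_\tau\bs g_0-g_0\|_\mu^2\lessapprox D_{m_0}/n$, which is smaller than $D_\tau/n$ by a power of $n$. Therefore
\[
\|\hat g_n-g_0\|_\mu^2=\tr S'+o_\IP(D_\tau/n),
\]
and this is below $\varrho_n^2$ with probability tending to one. All bounds are uniform in $g_0$.\qed

\section{Proofs of Section \ref{sec:minimax}}\label{app:lower}
Put $s=\alpha+1/2$.

\subsection{Proof of Proposition \ref{prop:lower}}
{\bf Step 1 (reduction).} Suppose $f_1,\dots,f_q$ are orthogonal in $L^2(\mu)$ with $\|f_i\|_\mu^2\simeq c^2/n$, where $q\to\infty$ and $c>0$ is a small constant. Suppose also that $\sum_i\omega_if_i\in\cH(t)$ for at least half of all $\omega\in\{\pm1\}^q$.

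A Hamming ball of radius $q/4$ contains a fraction at most $e^{-q/8}$ of the cube. Greedy selection thus yields $e^{q/8}/2$ elements of $\cH(t)$ with pairwise squared distances $\simeq c^2q/n$. The Kullback--Leibler divergence between the data laws for $g$ and $g'$ is $\frac n2\|g-g'\|_\mu^2\lesssim c^2q$. For small $c$, Fano's inequality shows that, for one of these elements, any given estimator has squared error $\gtrsim q/n$ with probability at least $1/2$.

{\bf Step 2 (output regularity).} The constant maps $f_k=cn^{-1/2}\eta_k$, $k\le q=\lfloor D_t\rfloor$, satisfy these conditions.

{\bf Step 3 (input regularity).} Fix $p\in\IN$ and let $N=\lfloor n^{1/(2sp+1)}\rfloor$. Consider the $q=N^p$ maps
\[
f_{\bs j}(x)=cN^{-1/2}x_{j_1}\cdots x_{j_p}\eta_1,\qquad iN<j_i\le(i+1)N .
\]
They are orthogonal, with $\|f_{\bs j}\|_\mu^2\simeq c^2N^{-1-2sp}\simeq c^2/n$.

For at least half of all sign choices, the $p$-linear form on $(\IR^N)^p$ with coefficients $\omega_{\bs j}$ has norm at most $C_p\sqrt N$. This Kahane--Salem--Zygmund type bound follows from Hoeffding's inequality and a union bound over $1/(2p)$-nets of the unit spheres, each of size at most $(1+4p)^N$. For such signs and small $c$,
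\[
\Bigl\|\sum_{\bs j}\omega_{\bs j}f_{\bs j}(z)\Bigr\|_{\Y^t}\le c\,2^pC_p\|z\|^p\le Me^{M\|z\|},\qquad z\in\X_\IC .
\]
So Step 1 applies with $q\simeq n^{p/(2sp+1)}$. The exponent tends to $1/(2\alpha+1)$ as $p\to\infty$, which finishes the proof.\qed

Applied to the same packings, Sudakov's minoration gives $\IE\|\IW\|_{\cH(t)}\gtrsim q/\sqrt n$. If $m_0<1/2$, this tends to infinity for a suitable choice above, as claimed after Theorem \ref{th:bvm}.

\subsection{Proof of Proposition \ref{prop:matern}}
Let $J=\lceil4\log n\rceil$ and $r=J^{-\alpha}/(5e)$. The first $J$ coordinates of $X_1-X_2$ have a joint density bounded by $J^{sJ}$. A ball of radius $r$ in $\IR^J$ has volume at most $(5r/\sqrt J)^J$. Hence $\IP(\|X_1-X_2\|\le r)\le e^{-J}\le n^{-4}$. By Fubini's theorem, with probability tending to one, the points $X_1,\dots,X_n,x$ are pairwise $r$-separated for all $x$ in a set of $\mu$-measure at least $1/2$.

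For such points and $a\ge a_*:=r^{-2}\log(2n)$, the Gram matrix of $\Gamma_a$ is $\succeq I/2$ by diagonal dominance. The Gram matrix of $\Gamma$ is thus $\succeq\varpi([a_*,\infty))I/2$, and the posterior variance of $G_1(x)$ is at least $\varpi([a_*,\infty))/2$.

Since $\kappa_1=1$ for all $\tau$, the posterior of $G_1$ is Gaussian. Its covariance $S$ satisfies $\tr S\ge\varpi([a_*,\infty))/4$. By the inequalities of Anderson and Paley--Zygmund, it gives mass at least $1/12$ to the complement of any open ball of squared radius $\tr S/2$. As $a_*\simeq(\log n)^{2\alpha+1}$, the claim follows.\qed

\section{Proof of Proposition \ref{prop:darcy}}\label{app:darcy}
In the normalized Fourier basis of $\X$, the input coordinates are of order $j^{-(\beta-s_0)/2}\xi_j$. Example \ref{ex:design} gives $\alpha=(\beta-s_0-1)/2=(\beta-1)/4$. It remains to verify Assumption \ref{ass:holo} with $t=s_0/2$. Since $s_0>1$, the space $\X_\IC$ is a Banach algebra embedded in $L^\infty$.

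{\bf Step 1 (exponential coefficient).} Let $z\in\X_\IC$ with $\|\operatorname{Im}z\|_{L^\infty}<1$. Then $\operatorname{Re}e^z\ge\cos(1)e^{-\|z\|_{L^\infty}}$. By the Lax--Milgram lemma and holomorphy of operator inversion, the solution $u$ for the coefficient $e^z$ depends holomorphically on $z$ in $H^1$. Moreover $\|u\|_{H^1}\le Ce^{C\|z\|}$.

If $z$ is smooth, then so is $u$, and
\[
-\Delta u=\nabla z\cdot\nabla u+e^{-z}f .
\]
Choose $\theta\in(0,1]$ with $s_0-\theta>1$. Multiplication is bounded from $H^{s_0-1}\times H^{s_0-\theta}$ to $H^{s_0-1}$, so
\[
\|u\|_{H^{s_0+1}}\le C\|z\|\,\|u\|_{H^{s_0+1-\theta}}+Ce^{C\|z\|}.
\]
Interpolating between $H^1$ and $H^{s_0+1}$ and applying Young's inequality gives
\[
\|u\|_{H^{s_0+1}}\le C(1+\|z\|)^{s_0/\theta}\|u\|_{H^1}+Ce^{C\|z\|}\le C'e^{C'\|z\|}.
\]
By density and weak lower semicontinuity, this holds for all $z$ as above. For small $\delta$, it proves $g_0\in\cH(s_0/2)$ in case (a).

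{\bf Step 2 (affine coefficient).} In case (b), $\supp\mu$ is compact. By the holomorphic functional calculus, $z\mapsto\log(\bar a+z)\in\X_\IC$ is holomorphic and bounded on $O$ for small $\delta$, and its imaginary part has $L^\infty$-norm less than one. Composing with the map of Step 1 finishes the proof.\qed

\end{document}
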